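\documentclass[12pt,onecolumn,amsmath,amssymb,aps,pre]{revtex4-2}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bA}{\mathbf{A}}

\begin{document}

\title{Running and tumbling on any closed surface: a superposition of circles and a universal threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a circle of radius $R$, the mean-squared displacement of a run-and-tumble particle changes from monotonic to oscillating when the persistence length $\ell_c$ crosses $R/2$. For general shapes in higher dimensions, this transition has been studied by truncating the hierarchy of moments. Here no truncation is made. We prove that on any closed curve or surface, in any dimension, the stationary mean-squared Euclidean displacement is exactly an average of the circle formula over a probability distribution of radii. This holds for run-and-tumble motion, active Brownian motion and their combinations, and also for reflecting containers and inertial particles in anharmonic traps. As a consequence, the displacement cannot overshoot its plateau when $\ell_c\le R_g/2$, where $R_g$ is the radius of gyration. Among closed manifolds this threshold is attained by circles and round spheres only. We also obtain a sharp bound on the height of the overshoot, curvature conditions that guarantee each of the two phases, and the exact transition point $L/4\pi$ for every smooth convex track of perimeter $L$.
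\end{abstract}

\maketitle

\section{Introduction}

A self-propelled particle remembers its direction for a time $\tau_c$, during which it covers a persistence length $\ell_c=v_0\tau_c$ \cite{Bechinger}. Under confinement this length competes with the size of the available space. If $\ell_c$ is small, the mean-squared Euclidean displacement (MSED) rises steadily to a plateau. If $\ell_c$ is large, the particle can reach the far side of the system before it forgets its direction, and the MSED overshoots.

Ledesma-Motolin\'ia \textit{et al.} \cite{Ledesma} observed both behaviours with a magnetized bead in a circular channel. They explained them with the run-and-tumble model on a circle, which reduces to the telegrapher's equation \cite{Goldstein}. For radius $R$ their MSED is
\begin{align}
M_R(t)&=2R^2\left[1-G\!\left(\frac{t}{2\tau_c},\frac{4\ell_c^2}{R^2}\right)\right],\label{circle}\\
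G(u,w)&=e^{-u}\left[\cosh\left(u\sqrt{1-w}\right)+\frac{\sinh\left(u\sqrt{1-w}\right)}{\sqrt{1-w}}\right].
\end{align}
It passes from an erratic (monotonic) phase to a persistent (oscillating) phase at $\ell_c=R/2$. They proposed curved surfaces, single files and other models of reorientation as extensions.

The form (\ref{circle}) is also known to be exact for a Brownian particle in a harmonic well \cite{UO} and for a wormlike chain on a sphere \cite{SW}. For a general geometry the moment equations do not close. Castro-Villarreal and Sevilla \cite{CS} truncated them to a telegrapher's equation on curved surfaces. With the same approximation, Castro-Villarreal and Ram\'irez \cite{CR} found the transition for polymers in a square, a cube and a ball, and suggested that it is universal. Universality is not evident, since run-and-tumble and active Brownian particles can behave very differently on the same surface \cite{Chen}. Rigorous general results exist for the relaxation times of such processes \cite{EL}, but a relaxation time does not decide whether the MSED overshoots.

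In this work we show that Eq.~(\ref{circle}) is an exact building block for all these geometries. For the models of Sec.~\ref{setup}, the stationary MSED is
\begin{equation}
M(t)=\int_0^\infty M_R(t)\,p(dR),\label{main}
\end{equation}
where $p$ is a probability measure, and every circle carries the same $v_0$ and $\tau_c$ as the original particle. The measure $p$ depends on the dynamics, but two of its moments are purely geometric. These two moments are enough to bound $M(t)$ from both sides and to prove a sharp lower bound on the transition point.

The tools are classical. Representations of correlation functions through Herglotz functions are reviewed in Ref.~\cite{Franosch}. The indefinite product defined by velocity reversal was used in Ref.~\cite{HHS} to show that low-lying eigenvalues of the Kramers operator are real. Our change of frequency variable is of the kind used for electrical networks with two types of element \cite{Cauer}. To our knowledge, Eq.~(\ref{main}) and the bounds drawn from it are new.

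Section~\ref{setup} introduces the models, and Sec.~\ref{theory} derives Eq.~(\ref{main}). Section~\ref{obs} contains the bounds on the MSED and on the transition. Section~\ref{comp} gives exact thresholds and compares them with the telegrapher approximation. Section~\ref{concl} concludes, and three appendices hold the technical steps.

\section{Model setup}\label{setup}

Let $\Sigma\subset\mathbb{R}^N$ be a smooth, compact, connected submanifold without boundary, of dimension $d\ge1$. The particle follows geodesics at speed $v_0$. Its direction $\hat v\in S^{d-1}$ undergoes rotational diffusion with coefficient $D_r\ge0$. It also tumbles at rate $\lambda\ge0$, with a kernel that depends only on the turning angle. Reorientation alone damps the spherical harmonics of degree $l$ at the rate
\begin{equation}
\gamma_l=D_r\,l(l+d-2)+\lambda(1-\beta_l),
\end{equation}
where $\beta_l$ are the eigenvalues of the kernel. We set $\tau_c=1/\gamma_1$ and assume
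\begin{equation}
\inf_{l\ge1}\gamma_l>0,\qquad \gamma_l\ge\gamma_1\quad\text{for all odd }l.\label{rates}
\end{equation}
This holds for run-and-tumble motion ($\beta_l=0$ for $l\ge1$), for active Brownian motion, and for any combination of them, with or without additional reversals. For $d=1$ only $l=0,1$ occur, and the model is that of Ref.~\cite{Ledesma}.

The proofs use only four properties, which we state for a general stationary Markov process with generator $\cL$. Write $\langle\cdot\rangle$ for the stationary average and $(g,h)=\langle\bar g h\rangle$ for the product in $L^2$, summed over components for vectors. The contraction semigroup $e^{t\cL}$ is assumed strongly continuous. Velocity reversal preserves the stationary law and defines a unitary involution $\cJ$. The even and odd parts of $g$ are $g_\pm=(g\pm\cJ g)/2$.

\begin{enumerate}
\item[(H1)] Reversing the velocity reverses time: $\cL^\dagger=\cJ\cL\cJ$.
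\item[(H2)] Odd functions are damped: $\mathrm{Re}\,(g,\cL g)\le-\|g_-\|^2/\tau_c$ for all $g$ in the domain of $\cL$.
\item[(H3)] Only constants solve $\cL g=0$. The position $\bX\in\mathbb{R}^N$ is even and lies in the domain of $\cL$. The velocity $\bV=\cL\bX$ is odd and nonzero.
\item[(H4)] $\bV$ lies in the domain of $\cL$, and $\cL\bV=-\bV/\tau_c+\bA$ with $\bA$ even.
\end{enumerate}

Appendix~\ref{appA} verifies (H1)--(H4) on $\Sigma$ and for an inertial Langevin particle in a smooth confining potential. It verifies (H1)--(H3) for a run-and-tumble particle in a container with specular walls, and for a tagged rod in a single file with elastic collisions. We always assume (H1)--(H3). Property (H4) is needed only in statements that involve the length $R_\kappa$ below.

Choose the origin so that $\langle\bX\rangle=0$, and define
\begin{equation}
v_0^2=\langle|\bV|^2\rangle,\qquad \ell_c=v_0\tau_c,\qquad R_g^2=\langle|\bX|^2\rangle,\qquad R_\kappa^{-2}=\langle|\bA|^2\rangle/v_0^4 .
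\end{equation}
On $\Sigma$ the stationary law is uniform, so $R_g$ is the radius of gyration. Moreover $\bA=v_0^2\,\mathrm{II}(\hat v,\hat v)$, where $\mathrm{II}$ is the second fundamental form, so $R_\kappa^{-2}$ is the mean-squared normal curvature. For a surface in $\mathbb{R}^3$ with mean curvature $H$ and Gaussian curvature $K$, this gives $R_\kappa^{-2}=\langle3H^2-K\rangle/2$. For a circle or a round sphere, $R_g=R_\kappa=R$.

The observable of interest is
\begin{equation}
M(t)=\langle|\bX(t)-\bX(0)|^2\rangle=2R_g^2-2C(t),\qquad C(t)=(\bX,e^{t\cL}\bX).\label{MC}
\end{equation}

\section{Theory of the superposition of circles}\label{theory}

In the derivations of this section and the next, time is measured in units of $2\tau_c$. Then $\tau_c=1/2$, $v_0=2\ell_c$, and $t$ equals the first argument $u$ of $G$.

The function $G$ solves $\ddot G+2\dot G+wG=0$ with $G(0)=1$ and $\dot G(0)=0$. For $w\ge0$ one has $|G|\le1$, because $\dot G^2+wG^2$ does not increase. Its Laplace transform is
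\begin{equation}
\hat G(z,w)=\frac{z+2}{\zeta+w},\qquad \zeta=z(z+2).\label{Ghat}
\end{equation}

\subsection{Correlation function of an even observable}

\noindent\textbf{Result 1.} \textit{Assume (H1) and (H2). For every even $f\in L^2$ there is a unique positive measure $\nu_f$ on $[0,\infty)$, of total mass $\|f\|^2$, such that}
\begin{equation}
(f,e^{t\cL}f)=\int G\!\left(\frac{t}{2\tau_c},w\right)\nu_f(dw),\qquad t\ge0.\label{rep}
\end{equation}

We use the following characterization of Stieltjes functions (Ref.~\cite{SSV}, Chap.~7). Suppose that $\Phi$ is holomorphic on $\mathbb{C}\setminus(-\infty,0]$, nonnegative on $(0,\infty)$, and has $\mathrm{Im}\,\Phi\le0$ in the upper half-plane. Then
\begin{equation}
\Phi(\zeta)=c_0+\int_{[0,\infty)}\frac{\nu(dw)}{\zeta+w}\label{stieltjes}
\end{equation}
for a unique constant $c_0\ge0$ and a unique positive measure $\nu$.

\textit{Proof.} Let $z=x+iy$, let $g$ be in the domain of $\cL$, and put
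\[
h=(z-\cL)g,\qquad a=\|g_+\|^2,\qquad b=\|g_-\|^2 .
\]
By (H1), $(\cJ g,\cL g)=(\cL g,\cJ g)$ is real. Together with (H2), this gives
\begin{equation}
\mathrm{Re}\,(g,h)\ge x(a+b)+2b,\qquad \mathrm{Im}\,(\cJ g,h)=y(a-b).\label{two}
\end{equation}

We first show that the resolvent exists on the slit half-plane
\[
\Omega=\{z:x>-1\}\setminus(-1,0].
\]
Since $x(a+b)+2b=(x+1)(a+b)-(a-b)$, Eq.~(\ref{two}) implies, for $y\ne0$,
\begin{equation}
(x+1)\|g\|\le\left(1+|y|^{-1}\right)\|(z-\cL)g\| .
\end{equation}
Thus $z-\cL$ is injective with closed range when $x>-1$ and $y\neq0$. Its adjoint $\cJ(\bar z-\cL)\cJ$ is injective for the same reason, so $z-\cL$ is invertible. It is also invertible for $z>0$, because $\cL$ generates contractions. Hence $\hat C_f(z)=(f,(z-\cL)^{-1}f)$ is holomorphic on $\Omega$.

Now take $h=f$. Since $f$ is even, both $(g,f)$ and $(\cJ g,f)$ equal the complex conjugate of $\hat C_f(z)$. The two relations (\ref{two}) therefore combine into
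\begin{equation}
\hat C_f(z)=\bar z\,a+(z+2)\,b+r,\qquad r\ge0 .
\end{equation}
In particular, $\hat C_f(z)\ge0$ for $z>0$, and
\begin{equation}
\mathrm{Im}\,\frac{\hat C_f(z)}{z+2}=-\,y\;\frac{2(x+1)a+r}{|z+2|^2}.\label{sign}
\end{equation}

The map $z\mapsto\zeta=(z+1)^2-1$ sends $\Omega$ conformally onto $\mathbb{C}\setminus(-\infty,0]$, and $\mathrm{Im}\,\zeta=2(x+1)y$ has the sign of $y$. By Eq.~(\ref{sign}), the function $\Phi(\zeta)=\hat C_f(z)/(z+2)$ has the form (\ref{stieltjes}).

As $z\to+\infty$, $\zeta\Phi(\zeta)=z\hat C_f(z)\to\|f\|^2$. Hence $c_0=0$, and the measure has mass $\|f\|^2$. By Eq.~(\ref{Ghat}), the two sides of Eq.~(\ref{rep}) have the same Laplace transform. Both are bounded and continuous, so they are equal. Uniqueness follows from that of Eq.~(\ref{stieltjes}). \hfill$\square$

\subsection{Distribution of radii and its sum rules}

Let $\nu$ be the sum of the measures of the components of $\bX$. By the mean ergodic theorem, $\nu(\{0\})=\lim_{z\downarrow0}z\hat C(z)$ is the squared norm of the projection of $\bX$ on the kernel of $\cL$. This vanishes by (H3). Dominated convergence then gives $C(t)\to0$, so the plateau of the MSED is $2R_g^2$.

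The mass of $\nu$ and its first two moments, computed in Appendix~\ref{appB}, are
\begin{equation}
\int d\nu=R_g^2,\qquad \int w\,d\nu=4\ell_c^2,\qquad \int w^2\,d\nu=\frac{16\ell_c^4}{R_\kappa^2}.\label{moments}
\end{equation}
Assign to each $w>0$ the radius $R=2\ell_c/\sqrt w$, and set $dp=d\nu/R^2$. Equations (\ref{MC}), (\ref{rep}) and (\ref{moments}) then give the following.

\medskip
\noindent\textbf{Result 2.} \textit{The MSED has the representation (\ref{main}) with a probability measure $p$ that satisfies}
\begin{equation}
\int R^2\,p(dR)=R_g^2,\qquad \int R^{-2}\,p(dR)=R_\kappa^{-2}.
\end{equation}

Conversely, every finitely supported $p=\sum_jp_j\delta_{R_j}$ occurs for some process obeying (H1)--(H4). One takes independent run-and-tumble particles $\bX_j$ on circles of radii $R_j$, and sets $\bX=(\sqrt{p_j}\,\bX_j)_j$.

\subsection{When a single radius is enough}\label{single}

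Define
\begin{equation}
w_g=\frac{4\ell_c^2}{R_g^2},\qquad w_\kappa=\frac{4\ell_c^2}{R_\kappa^2},\qquad \epsilon=\frac{R_g^2}{R_\kappa^2}-1 .
\end{equation}
By Eq.~(\ref{moments}), the probability measure $\sigma=\nu/R_g^2$ has mean $w_g$ and variance $\epsilon w_g^2$. Therefore $R_\kappa\le R_g$, with equality exactly when $p$ is a point mass.

On a manifold $\Sigma$, equality holds only for round spheres, where we count the circle as the sphere with $d=1$. To see this, note that $\cL^\dagger\bX=-\bV$ gives $(\bX,\bA)=-v_0^2$, and so
\begin{equation}
\left\|\bA/v_0^2+\bX/R_g^2\right\|^2=R_\kappa^{-2}-R_g^{-2}.
\end{equation}
If this vanishes, then $\mathrm{II}(\hat v,\hat v)=-\bX/R_g^2$ at every point and in every direction. Thus $\bX$ is normal to $\Sigma$, and $|\bX|$ has the constant value $R_g$. Every unit-speed geodesic solves $\bX''=-\bX/R_g^2$ and is a great circle. The geodesics through one point cover $\Sigma$, and they sweep out a round $d$-sphere.

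On a round sphere, conversely, Eq.~(\ref{circle}) is exact for every reorientation law obeying Eq.~(\ref{rates}). This agrees with Refs.~\cite{Ledesma,SW}.

\section{Expectation values and the dynamical transition}\label{obs}

\subsection{Mean-squared Euclidean displacement}

For $\ell_c>R/2$, the extrema of $M_R$ occur at multiples of
\begin{equation}
t_R=\frac{2\pi\tau_c}{\sqrt{4\ell_c^2/R^2-1}} .
\end{equation}
For $\ell_c\le R/2$, $M_R$ is strictly increasing and we put $t_R=\infty$. In both cases
\begin{equation}
\sup_tM_R(t)=2R^2\left(1+e^{-t_R/2\tau_c}\right).\label{peak}
\end{equation}

\noindent\textbf{Result 3.} \textit{The MSED is bounded by those of two circles:}
\begin{align}
&M(t)\le M_{R_g}(t) &&\text{for }0\le t\le t_{R_g},\label{upper}\\
&\dot M(t)\ge\dot M_{R_\kappa}(t),\qquad M(t)\ge M_{R_\kappa}(t)&&\text{for }0\le t\le t_{R_\kappa},\label{lower}\\
&\sup_tM_{R_\kappa}\le\sup_tM\le\sup_tM_{R_g}.\label{sup}
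\end{align}
\textit{On a manifold, equality in Eq.~(\ref{upper}) at a single time $t>0$ forces $\Sigma$ to be a round sphere.}

\medskip
\textit{Proof.} Introduce the entire functions $c(\xi)=\cos\sqrt\xi$ and $s(\xi)=\sin\sqrt\xi/\sqrt\xi$. With $\xi=u^2(w-1)$ one has $e^uG=c(\xi)+u\,s(\xi)$ and $e^u\partial_uG=-wu\,s(\xi)$. Hence
\begin{equation}
\frac{e^uC}{R_g^2}=\int\left[c(\xi)+u\,s(\xi)\right]d\sigma,\qquad
e^u\frac{dM}{du}=8\ell_c^2\,u\int s(\xi)\,dp .\label{cs}
\end{equation}
Differentiation under the integral is allowed because $|\partial_uG|\le wu$. The mean of $w$ is $w_g$ under $\sigma$ and $w_\kappa$ under $p$.

The integrands oscillate, so Jensen's inequality does not apply directly. Appendix~\ref{appC} proves a substitute. For $h=Ac+Bs$ with $A\ge0$ and $B>0$, there is a number $\xi_*>\pi^2$ such that
\begin{equation}
\int h\,dP\ge h\left(\min\{\bar\xi,\xi_*\}\right)\label{jensen}
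\end{equation}
for every probability measure $P$ with finite mean $\bar\xi$. If $\bar\xi\le\pi^2$, equality requires $P$ to be a point mass.

The condition $t\le t_{R_g}$ is the same as $u^2(w_g-1)\le\pi^2$. Applied to the first integral in Eq.~(\ref{cs}), inequality (\ref{jensen}) then gives $C\ge R_g^2\,G(u,w_g)$, which is Eq.~(\ref{upper}). The equality case follows from Sec.~\ref{single}.

Applied to the second integral, it gives $\dot M\ge\dot M_{R_\kappa}$ for $t\le t_{R_\kappa}$. Integration in time yields the rest of Eq.~(\ref{lower}), and with it the left half of Eq.~(\ref{sup}).

At an arbitrary time $u>0$, inequality (\ref{jensen}) gives $C\ge R_g^2\,G(u,w')$ with $w'=\min\{w_g,1+\xi_*/u^2\}$. The infimum of $G(\cdot,w)$ over time is $0$ for $0<w\le1$ and $-e^{-\pi/\sqrt{w-1}}$ for $w>1$. It does not increase with $w$. Since $w'\le w_g$, the right half of Eq.~(\ref{sup}) follows. \hfill$\square$

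\medskip
Without damping, Eq.~(\ref{upper}) reduces to the Mandelstam--Tamm type of bound $C(t)\ge R_g^2\cos(v_0t/R_g)$ \cite{MT}, which holds for a finite time only. With enough damping it holds at all times, and this is what controls the transition.

\subsection{Critical persistence length}

We call the motion \textit{persistent} if $M(t)>2R_g^2$ at some time. On the circle this is the oscillating phase of Ref.~\cite{Ledesma}. For a given manifold and reorientation law, vary $\ell_c$ through $v_0$. Let $\ell^*$ be the infimum of the values of $\ell_c$ at which the motion is persistent, with $\ell^*=\infty$ if there are none.

\medskip
\noindent\textbf{Result 4.}
\begin{enumerate}
\item[(a)] \textit{If $\ell_c\le R_g/2$, then $M(t)<2R_g^2$ at all times.}
\item[(b)] \textit{If $\ell_c\le R_\kappa/2$, then $M(t)$ is strictly increasing.}
\item[(c)] \textit{If $\epsilon<1$, the motion is persistent whenever}
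\begin{equation}
\ell_c>\frac{R_\kappa}{2}\sqrt{1+\frac{\pi^2}{\ln^2\epsilon}},\label{exist}
\end{equation}
\textit{where the square root is read as $1$ for $\epsilon=0$.}
\item[(d)] \textit{On every closed manifold $\Sigma$, and for every reorientation law obeying Eq.~(\ref{rates}),}
\begin{equation}
\ell^*\ge R_g/2,
\end{equation}
\textit{with equality if and only if $\Sigma$ is a circle or a round sphere.}
\end{enumerate}

\textit{Proof.} Parts (a) and (b) follow from Eqs.~(\ref{upper}) and (\ref{lower}) with $t_{R_g}=\infty$ and $t_{R_\kappa}=\infty$, respectively.

For (c), condition (\ref{exist}) says that $w_\kappa>1$ and $e^{-\pi/\sqrt{w_\kappa-1}}>\epsilon$. Equations (\ref{peak}) and (\ref{sup}) then give $\sup M>2R_\kappa^2(1+\epsilon)=2R_g^2$.

In (d), the inequality is (a), and equality for spheres follows from (c). It remains to show that any other $\Sigma$ has no overshoot when $\ell_c$ is slightly above $R_g/2$. Put
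\[
\delta=w_g-1,\qquad \eta=\int_{[0,1]}(1-w)^2\,d\sigma .
\]
Inserting the bounds (\ref{taylor}) of Appendix~\ref{appC} in Eq.~(\ref{cs}) gives
\begin{equation}
\frac{e^uC}{R_g^2}\ge\left(1-\frac{\delta u^2}{2}+\frac{\eta u^4}{24}\right)+u\left(1-\frac{\delta u^2}{6}+\frac{\eta u^4}{120}\right).
\end{equation}
Both brackets are quadratic in $u^2$. If $\delta^2<2\eta/3$, both have negative discriminant, and $C(t)>0$ at all times.

At $\delta=0$ the measure $\sigma$ has mean $1$, and by Sec.~\ref{single} it is not a point mass. Hence $\eta>0$ there, and it suffices to show that $\eta$ is continuous in $v_0$.

Smooth functions form a common core for the generators, on which $\cL$ depends continuously on $v_0$ (Appendix~\ref{appA}). By the Trotter--Kato theorem \cite{EN}, $\hat C(z)$ is continuous in $v_0$ for each $z>0$. So is $\int d\sigma/(\zeta+w)$ for each $\zeta>0$. By uniqueness of the Stieltjes transform, the functions $1/(\zeta+w)$ span a dense subspace of the continuous functions on $[0,\infty)$ that vanish at infinity. Since $\sigma$ has unit mass, $\eta$ is continuous. \hfill$\square$

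\medskip
Together, (a) and (c) show that $\ell^*/R_g\to1/2$ as $\epsilon\to0$, uniformly in the dimension and in the reorientation law.

\section{Exact thresholds vs telegrapher predictions}\label{comp}

\subsection{Convex tracks}

\noindent\textbf{Result 5.} \textit{On a smooth closed convex plane curve of perimeter $L$, the MSED is strictly increasing if $\ell_c\le L/4\pi$. If $\ell_c>L/4\pi$, it crosses its plateau infinitely often.}

\medskip
\textit{Proof.} Put $R=L/2\pi$ and $\alpha=\ell_c/R$. Write the unit tangent at arc length $R\theta$ as a complex number $T(\theta)=\sum_mT_me^{im\theta}$. The curve is closed, so $T_0=0$. The Fourier mode $m$ relaxes as $G(u,4m^2\alpha^2)$ \cite{Ledesma}, and the position has Fourier coefficients $RT_m/(im)$. Therefore $p$ gives the radius $R/m$ the weight $p_m=|T_m|^2+|T_{-m}|^2$, for $m\ge1$.

By convexity, $T$ is a continuous monotone map of degree one of the unit circle. Its harmonic extension is then a homeomorphism of the open unit disk onto itself, by the Rad\'o--Kneser--Choquet theorem \cite{Duren}, and it fixes the origin. For such maps, Hall's sharp form of the Heinz inequality \cite{Hall,Duren} states that
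\[
|T_1|^2+|T_{-1}|^2\ge\frac{27}{4\pi^2}.
\]
In particular $p_1>1/2$.

Suppose $\alpha\le1/2$. The mode $m=1$ has $\xi\le0$, where $s(\xi)\ge1$. For all other modes we use $s(\xi)\ge-1/\pi$. Equation (\ref{cs}) gives, for $u>0$,
\begin{equation}
e^u\frac{dM}{du}\ge8\ell_c^2\,u\left[p_1-\frac{1-p_1}{\pi}\right]>0 .
\end{equation}

Suppose $\alpha>1/2$. Then $b_m=\sqrt{4m^2\alpha^2-1}\ge b_1>0$, and
\begin{equation}
e^uC=R^2\sum_{m\ge1}\frac{p_m}{m^2}\left[\cos b_mu+\frac{\sin b_mu}{b_m}\right].
\end{equation}
The series converges uniformly to a nonzero almost periodic function with mean zero. Such a function takes both signs at arbitrarily large times. \hfill$\square$

\subsection{Higher dimensions}

Let $f$ be a real normalized eigenfunction of the Laplace--Beltrami operator on $\Sigma$, with eigenvalue $-\Lambda<0$. The telegrapher approximation \cite{CS} assigns to it the correlation function $G(t/2\tau_c,4\ell_c^2\Lambda/d)$.

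Property (H3) holds with $f$ in place of $\bX$, and $\|\cL f\|^2=v_0^2\Lambda/d$. The exact measure $\nu_f$ therefore has mean $4\ell_c^2\Lambda/d$. Thus the approximation consists precisely in replacing $\nu_f$ by a point mass at its mean. By Eq.~(\ref{upper}), it is a rigorous lower bound on $(f,e^{t\cL}f)$ up to its own first minimum, and at all times if $\ell_c\le\frac12\sqrt{d/\Lambda}$.

The approximate threshold need not be the true one. Consider the flat torus in $\mathbb{R}^4$ formed by two circles of radius $R$. Here $R_g^2=2R^2$, $R_\kappa^2=4R^2/3$ and $\epsilon=1/2$. The approximation predicts $\ell^*=R/\sqrt2$. Result~4 gives instead, for every admissible reorientation law,
\begin{equation}
\frac{R}{\sqrt2}<\ell^*\le\frac{R}{\sqrt3}\sqrt{1+\frac{\pi^2}{\ln^22}} .
\end{equation}

For pure run-and-tumble motion the exact value is $\ell^*=R$. To show this, use $R/v_0$ as the unit of time, so that $\ell_c=R/\lambda$. Conditioning on the first tumble shows that $\psi(t)=e^{\lambda t}C(t)/R_g^2$ solves $\psi=J_0+\lambda J_0*\psi$, where $J_0$ is the Bessel function. This gives the known transform \cite{Martens}
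\begin{equation}
\hat\psi_\lambda(z)=\frac{1}{\sqrt{z^2+1}-\lambda}.
\end{equation}

For $\lambda=1$, the transform equals $z^{-2}+(1+z^{-2})/\sqrt{z^2+1}$. Writing $J_0(t)$ as the average of $\cos(t\cos\phi)$ over $\phi$, we obtain
\[
\psi_1(t)=t+J_0(t)+\int_0^{2\pi}\frac{d\phi}{2\pi}\,\frac{1-\cos(t\cos\phi)}{\cos^2\phi}\ge t+1 .
\]
For $\lambda>1$, the expansion $\hat\psi_\lambda=\sum_{n\ge0}(\lambda-1)^n\hat\psi_1^{\,n+1}$ at large $z$ shows that $\psi_\lambda>0$ as well.

For $\lambda<1$, suppose that $\psi_\lambda\ge0$. The Laplace transform of a nonnegative function is singular at its abscissa of convergence \cite{Widder}, and $\hat\psi_\lambda$ is regular on $(0,\infty)$. The Laplace integral would then converge for $\mathrm{Re}\,z>0$, with $|\hat\psi_\lambda(z)|\le\hat\psi_\lambda(\mathrm{Re}\,z)\le1/(1-\lambda)$. But $\hat\psi_\lambda$ is unbounded as $z\to i\sqrt{1-\lambda^2}$ from that half-plane. Hence the motion is persistent exactly when $\ell_c>R$, and the approximation underestimates the threshold by a factor $\sqrt2$.

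\subsection{Finite channels and single files}

A real channel has a finite width, an effect noted in Ref.~\cite{Ledesma}. If the centre of the bead moves in an annulus of radii $R\pm h$ with specular walls, then $R_g^2=R^2+h^2$. By Result~4(a), there is no overshoot for $\ell_c\le\frac12\sqrt{R^2+h^2}$.

For a tagged rod in an elastic single file on a circle, $R_g=R$. At any density, the collisions can therefore neither lower the threshold below $R/2$ nor raise the maximum of the MSED above that of an isolated particle.

Finally, Eq.~(\ref{sup}) can be inverted. If the MSED reaches $1+q$ times its plateau, with $0<q<1$, then
\begin{equation}
\ell_c\ge\frac{R_g}{2}\sqrt{1+\frac{\pi^2}{\ln^2q}} .
\end{equation}
Both $R_g$ and $q$ can be read from a measured curve without fitting. The bound holds for every model obeying (H1)--(H3), and it is an equality at the peak for the circle.

\section{Concluding remarks}\label{concl}

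The solution on the circle describes much more than the circle. Under reversal symmetry and damping of odd variables, every stationary MSED is a positive average of circle curves. The threshold $R/2$ of Ref.~\cite{Ledesma} is the equality case of the general inequality $\ell^*\ge R_g/2$. At a given radius of gyration, round spheres are the first closed manifolds to enter the persistent phase, and no other shape overshoots more. These statements give a precise form to the universality suggested in Ref.~\cite{CR}.

Several questions remain. On a general surface we have bounded the onset of the persistent phase, but we have not shown that there is only one transition. For $\epsilon\ge1$ we have not shown that a transition exists. The results concern the Euclidean displacement and do not cover the geodesic one. Chiral motion, and walls or collisions at which particles stall, fall outside the hypotheses. Whether a given granular experiment satisfies them has to be decided by measurement.

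\appendix

\section{Verification of the hypotheses}\label{appA}

In each model, $\cL=\mathcal T-\mathcal S$ on a $\cJ$-invariant core. The transport part $\mathcal T$ is antisymmetric and anticommutes with $\cJ$. The operator $\mathcal S$ acts on velocities only, is symmetric, commutes with $\cJ$, and satisfies
\begin{equation}
(g,\mathcal Sg)\ge\|g_-\|^2/\tau_c,\qquad (g,\mathcal Sg)\ge\gamma_*\|g-\Pi g\|^2 .\label{S}
\end{equation}
Here $\Pi$ is the average over velocities and $\gamma_*>0$.

These facts imply the hypotheses as follows. The operators $\cL^\dagger$ and $\cJ\cL\cJ$ agree on the core, so the first extends the second. Both are generators, hence they are equal, which is (H1). The bounds (\ref{S}) on $-\mathrm{Re}\,(g,\cL g)$ extend to the whole domain by closure, and the first is (H2). If $\cL g=0$, the second shows that $g$ depends on position only. The equation then reads $v\cdot\nabla g=0$ in the sense of distributions. The velocities span the tangent space and the configuration space is connected, so $g$ is constant.

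\textit{Closed manifolds.} The operator $\mathcal T$ is $v_0$ times the generator of the geodesic flow, which preserves the uniform measure on the unit tangent bundle. The eigenvalues of $\mathcal S$ are the $\gamma_l$, and harmonics of degree $l$ have parity $(-1)^l$. Thus Eq.~(\ref{rates}) gives Eq.~(\ref{S}).

Without tumbles, the process solves a stochastic equation with smooth coefficients on a compact manifold. Its semigroup preserves smooth functions \cite{Kunita}, which therefore form a core. Tumbles add a bounded operator and do not change the core. Finally, $\bV=v_0\hat v$ has degree $l=1$, and $\mathcal T\bV=v_0^2\,\mathrm{II}(\hat v,\hat v)$ is even.

\textit{Containers and single files.} In a bounded connected domain with smooth boundary, the billiard flow is defined almost everywhere and preserves the uniform measure \cite{CFS}. Take its skew-adjoint generator as $\mathcal T$, with its domain as the core, and take $\mathcal S=\lambda(1-\Pi)$ with $\tau_c=1/\lambda$. The position is Lipschitz along orbits, so it lies in the domain and $\cL\bX=\bV$.

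The same argument applies to rods on a circle, in a fixed cyclic order, that have velocities $\pm v_0$ and exchange them on contact. There $\mathcal S=\lambda\sum_j(1-\Pi_j)\ge\lambda(1-\Pi)$, where $\Pi_j$ averages the velocity of rod $j$. This $\mathcal S$ also describes independent particles on separate circles, for which (H4) holds componentwise.

\textit{Inertial particles.} Let
\[
d\bX=\bV dt,\qquad d\bV=-(\nabla U+\bV/\tau_c)\,dt+\sqrt{2\Theta/\tau_c}\,d\mathbf W .
\]
Assume that $U$ is smooth, that $e^{-U/\Theta}$ is integrable, and that $\langle|\bX|^2+|\nabla U|^2\rangle<\infty$. Smooth compactly supported functions form a core (Ref.~\cite{HN}, Chap.~5). The operator $\mathcal S$ has eigenvalue $n/\tau_c$ on Hermite polynomials of degree $n$ in $\bV$, which gives Eq.~(\ref{S}). Multiplying by smooth cutoffs $\chi(\bX/k)\chi(\bV/k)$ and letting $k\to\infty$ shows, by dominated convergence, that $\bX$ and $\bV$ lie in the domain. In this case $\bA=-\nabla U$.

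\section{Calculation of the sum rules}\label{appB}

Take $\tau_c=1/2$, $z>0$ and $\cR=(z-\cL)^{-1}$. From $\cL\bX=\bV$ and $\cL^\dagger\bX=-\bV$ we have, for any $h$,
\[
z\cR\bX=\bX+\cR\bV,\qquad z(\bX,\cR h)=(\bX,h)-(\bV,\cR h).
\]
Since $(\bX,\bV)=0$ by parity, these give $R_g^2-z\hat C(z)=(\bV,\cR\bV)/z$. By Result~1, the left side equals $\int w\,d\nu/(\zeta+w)$. Therefore
\begin{equation}
\int\frac{\zeta w}{\zeta+w}\,d\nu=(z+2)(\bV,\cR\bV).\label{first}
\end{equation}
Let $z\to\infty$. Monotone convergence on the left, and $z\cR\to1$ strongly on the right, give $\int w\,d\nu=v_0^2=4\ell_c^2$.

Under (H4), $\cL\bV=-2\bV+\bA$ and $\cL^\dagger\bV=-2\bV-\bA$. Hence
\[
(z+2)\cR\bV=\bV+\cR\bA,\qquad (z+2)(\bV,\cR h)=(\bV,h)-(\bA,\cR h).
\]
Since $(\bV,\bA)=0$, the right side of Eq.~(\ref{first}) equals $v_0^2-(\bA,\cR\bA)/(z+2)$. Subtracting Eq.~(\ref{first}) from the first moment and multiplying by $\zeta$ gives
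\begin{equation}
\int\frac{\zeta w^2}{\zeta+w}\,d\nu=z(\bA,\cR\bA).
\end{equation}
The same limit yields $\int w^2\,d\nu=\|\bA\|^2=16\ell_c^4/R_\kappa^2$.

\section{Useful mathematical inequalities}\label{appC}

Let $h=Ac+Bs$ with $A\ge0$ and $B>0$, and note that $c'=-s/2$. For $\xi\le0$, the power series show that $s>0$, $s'<0$ and $s''>0$. For $\xi=x^2$ with $x>0$,
\[
s'(\xi)=-\frac{k(x)}{2x^3},\qquad s''(\xi)=\frac{1}{4x^5}\int_0^x y\,k(y)\,dy,\qquad k(x)=\sin x-x\cos x .
\]
Since $k'(x)=x\sin x$, the function $k$ has exactly one zero $x_1$ in $(0,2\pi]$, and $x_1>\pi$. It is positive before $x_1$ and negative after it. Three facts follow:
\begin{enumerate}
\item $h''>0$ on $(-\infty,x_1^2]$;
\item $h'<0$ on $(-\infty,\pi^2]$;
\item $h'\ge0$ on $[x_1^2,4\pi^2]$.
\end{enumerate}
Thus $h'$ has a zero $\xi_*\in(\pi^2,x_1^2]$, and $\xi_*$ minimizes $h$ on $(-\infty,4\pi^2]$.

This minimum is global. Given $x>2\pi$, choose $x'\in[\pi,2\pi]$ with $\cos x'=\cos x$. Then $\sin x'/x'=-|\sin x|/x'\le\sin x/x$, so $h(x'^2)\le h(x^2)$.

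The function $\tilde h(\xi)=h(\min\{\xi,\xi_*\})$ is therefore convex on $\mathbb{R}$ and satisfies $\tilde h\le h$. Jensen's inequality for $\tilde h$ gives Eq.~(\ref{jensen}). If $\bar\xi<\xi_*$, the tangent to $\tilde h$ at $\bar\xi$ touches its graph only at that point, which gives the equality case.

Finally, with $\xi_-=\max\{-\xi,0\}$,
\begin{equation}
c(\xi)\ge1-\frac{\xi}{2}+\frac{\xi_-^2}{24},\qquad s(\xi)\ge1-\frac{\xi}{6}+\frac{\xi_-^2}{120}.\label{taylor}
\end{equation}
For $\xi\ge0$ these are the inequalities $\cos x\ge1-x^2/2$ and $\sin x\ge x-x^3/6$. For $\xi<0$, all omitted terms of the power series are positive.

\end{document}
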